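\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathfrak F}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\inj}{\operatorname{inj}}
\numberwithin{equation}{section}

\title{A short proof of the semi-classical limit of the second Dirichlet
eigenvalue on small domains in path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Brownian bridge with variance parameter $\la^{-1}$ on a
Riemannian manifold, and the Ornstein--Uhlenbeck operator with Dirichlet
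boundary condition on the paths that stay in a suitable ball. Aida proved
that its generalized second lowest eigenvalue is asymptotic to $\la$ times
the bottom of the spectrum of the Hessian of the energy at the minimal
geodesic. We prove this theorem, under the same assumptions, by It\^o
calculus and Hardy's inequality. Both bounds come from one integration by
parts formula for the semi-classical bridge. Rough paths, large deviations
and estimates for logarithmic derivatives of the heat kernel are not needed.
\end{abstract}

\section{Introduction}

Fix two points $x,y$ of a complete $n$-dimensional Riemannian manifold
$(M,g)$, and write $P_{x,y}(M)$ for the set of continuous paths
$\gamma:[0,1]\to M$ from $x$ to $y$. For $\la>0$ this space carries the law
$\nu^\la$ of the Brownian motion with generator $\Delta/(2\la)$ conditioned
to end at $y$. Together with the $H$-derivative $D_0$, this measure defines
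an Ornstein--Uhlenbeck operator. Formally, $\nu^\la$ has density proportional
to $e^{-\la E}$, where $E(\gamma)=\frac12\int_0^1|\gamma'(t)|^2dt$. For a
finite dimensional measure of this form with a single non-degenerate well,
the spectral gap behaves like $\la$ times the least eigenvalue of the Hessian
of $E$. Aida \cite{aida11} proved the corresponding statement for the
operator with Dirichlet boundary condition on the paths that stay in a
suitable ball around $y$. Less precise bounds had been obtained by Eberle
\cite{eberle} and in \cite{aida-coh}.

The proof in \cite{aida11}, and its later version in \cite{aida15}, rest on a
Clark--Ocone--Haussmann formula. The coefficient in that formula depends on
the path through the Hessian of the logarithm of the heat kernel and through
stochastic parallel translation. The Hessian is controlled by the estimates
of Malliavin--Stroock \cite{ms} and Gong--Ma \cite{gm}. Parallel translation
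is not continuous in the uniform topology, so functions are localized near
the geodesic by the IMS formula, with cut-offs built from a quasi-surely
defined rough path. This calls for the continuity theorem of rough path
theory and for large deviation estimates. Rough paths also underlie the
recent work \cite{aida25} on compact Lie groups.

Our proof avoids these tools by making three changes.
\begin{enumerate}
\item We replace $\nu^\la$ by the semi-classical bridge of Elworthy and
Truman \cite{et}. The density is $1+O(1/\la)$ uniformly, so the limit is
unaffected, and the new drift is explicit.
\item For the lower bound we do not localize the function. We integrate by
parts along a direction obtained from the \emph{limiting, non-random}
coefficient. The error is a stochastic integral, and we cut its integrand
with an indicator function, which is never differentiated. It is then enough
that the coefficient converges in probability.
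\item For the upper bound we use a cylindrical trial function. Its norm is
bounded below by the same formula and the Schwarz inequality, as in the
Cram\'er--Rao bound. The ground state plays no role.
\end{enumerate}

Several ideas are taken from \cite{aida-coh,aida11}: the change of metric far
from the ball, the use of Hardy's inequality, the factorization of the
Hessian, and the use of a log-Sobolev inequality to discard unlikely paths.
Integration by parts on path space goes back to Bismut \cite{bismut} and
Driver \cite{driver}, and we derive it by the usual semigroup argument (cf.\
\cite{el,hsu}). A version for the semi-classical bridge, with non-random
directions, is due to Li \cite{li}. Combining it with martingale
representation is the method of Fang \cite{fang} and of Capitaine, Hsu and
Ledoux \cite{chl}. We prove each of these ingredients in the form required.

Section 2 states the theorem, changes the metric and the measure, and proves
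the integration by parts formula. Section 3 relates the operator in that
formula to the Hessian of $E$. Section 4 proves the two bounds.

\section{Statement of results}

As in \cite{aida11}, the Ricci curvature of $M$ is bounded. Write $B_\rho$
for the open ball of radius $\rho$ around $y$, and $P(B_\rho)$ for the set of
$\gamma\in P_{x,y}(M)$ that stay in $B_\rho$. Put $\D=B_r$ and
$k(z)=\frac12d(z,y)^2$.

\begin{assumption}\label{ass}
$(1)$ The point $x$ lies in $\D$, and the closure of $\D$ does not meet the
cut locus of $y$. Thus $d(x,y)<r<\inj(y)$.

\noindent $(2)$ $\inf_{z\in\D}\nabla^2k(z)>1/2$.
\end{assumption}

Let $c:[0,1]\to\D$ be the minimal geodesic from $x$ to $y$. Let $\tau_t$ and
$\tau^c_t$ be the parallel translations along $\gamma$ and $c$. For a tensor
field $T$, we denote by $\overline{T(\gamma)}_t$ the tensor $T(\gamma(t))$
carried back to $T_xM$ by $\tau_t$, and similarly along $c$. The norm of
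$L^2=L^2([0,1]\to T_xM)$ is written $\|\cdot\|$, and $H=H^1_0([0,1]\to T_xM)$
has the norm $\|h\|_H=\|h'\|$. Hardy's inequality reads
\begin{equation}\label{hardy}
\left\|\frac{h(t)}{1-t}\right\|\le2\|h\|_H,\qquad h\in H.
\end{equation}

For a cylindrical function $F=f(\gamma(t_1),\dots,\gamma(t_m))$, with
$0<t_1<\dots<t_m<1$ and $f\in C_c^\infty(M^m)$, the derivative $D_0F\in H$ is
given by
\[
(D_0F,h)_H=\sum_{i=1}^m\bigl(\tau_{t_i}^{-1}\nabla_if,\,h(t_i)\bigr).
\]
The Sobolev space $H^{1,2}$ is the domain of the closure of $D_0$ in
$L^2(\nu^\la)$. (Closability on $M$ is part of the setting of \cite{aida11}.
Since $M$ is complete, bounded $f$ with bounded gradient give the same
space.) We use the standard calculus in such spaces \cite[Chapter I]{bh}: the
chain rule, the rule for minima, and the fact that $D_0F=0$ a.e.\ on any
level set of $F$. Let $H^{1,2}_0$ consist of those $F\in H^{1,2}$ that vanish
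outside $P(\D)$. The generalized second lowest eigenvalue is
\begin{equation}\label{e2}
e_2^\la=\sup_{G\ne0}\ \inf\left\{
\frac{\int\|D_0F\|_H^2\,d\nu^\la}{\int F^2\,d\nu^\la}\ \middle|\
0\ne F\in H^{1,2}_0,\ \int FG\,d\nu^\la=0\right\},
\end{equation}
where $G$ ranges over $L^2(P(\D),\nu^\la)$. Normalizing $\nu^\la$ on $P(\D)$,
as is done in \cite{aida11}, does not change this number.

By the second variation formula, the Hessian $(D_0^2E)(c)$ is the bounded
self-adjoint operator on $H$ with quadratic form
\begin{equation}\label{index}
I(h)=\int_0^1\Bigl(|h'|^2-(R_th,h)\Bigr)dt,\qquad
R_tv=(\tau^c_t)^{-1}R\bigl(\tau^c_tv,c'(t)\bigr)c'(t).
\end{equation}
The bottom of its spectrum is $e_0=\inf_{h\ne0}I(h)/\|h\|_H^2$.

\begin{thm}[Aida \cite{aida11}]\label{main}
Under Assumption~$\ref{ass}$, $\ \lim_{\la\to\infty}e_2^\la/\la=e_0$.
\end{thm}

We shall need one kind of cut-off function. For $\rho<\rho'<\inj(y)$, choose
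$\eta\in C_c^\infty(B_{\rho'})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\rho$,
and put
\[
\chi_{\rho,\rho'}(\gamma)=\min_{0\le t\le1}\eta(\gamma(t)).
\]
The minima over finer and finer dyadic grids converge boundedly to this
function, and their derivatives are bounded by $\sup|\nabla\eta|$. By weak
compactness, $\chi_{\rho,\rho'}\in H^{1,2}$, and its derivative obeys the
same bound. It equals $1$ on $P(B_\rho)$ and $0$ outside $P(B_{\rho'})$.

\begin{lem}\label{local}
It suffices to prove Theorem~$\ref{main}$ when $M=\RR^n$, $y=0$, the metric
is Euclidean outside a compact set, $k(z)=|z|^2/2$ and $\nabla k(z)=z$.
\end{lem}

\begin{proof}
Take $r<r_1<r_2<\inj(y)$ and identify $B_{r_2}$ with a Euclidean ball by
normal coordinates. Choose $\theta\in C_c^\infty(B_{r_2})$ with
$0\le\theta\le1$ and $\theta=1$ on $B_{r_1}$, and give $\RR^n$ the metric
$\tilde g=\theta g+(1-\theta)g_{\rm Eucl}$. Gauss' identity
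$\sum_jg_{ij}(z)z^j=z^i$ holds for $g$ and $g_{\rm Eucl}$, hence for
$\tilde g$. So the $\tilde g$-gradient of $|z|^2/2$ is $z$, which has length
$|z|$, and the $\tilde g$-distance from $0$ to $z$ is $|z|$.
Assumption~\ref{ass} and $e_0$ are unaffected.

On $P(B_{r_1})$ the two pinned measures are proportional, since both are
multiples of the bridge measure of Brownian motion killed on leaving
$B_{r_1}$. The parallel translations agree on this set. Hence
$\chi=\chi_{r,r_1}$ has the same derivative for both metrics. Let
$F\in H^{1,2}_0$ for one of the metrics, and let $F_j\to F$ be cylindrical.
Then $\chi F_j\to\chi F=F$ in $H^{1,2}$. The functions $\chi F_j$ vanish
outside $P(B_{r_1})$ and belong to both Sobolev spaces, with the same
derivatives and proportional norms. So they converge for the other metric
too. Thus $H^{1,2}_0$, the operator $D_0$ on it, and $e_2^\la$ are the same
for both metrics. (Closability for $\tilde g$ is verified in the proof of
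Proposition~\ref{ibp}.)
\end{proof}

From now on $M$ is as in Lemma~\ref{local}, so that $c(t)=(1-t)x$. Put
$\Theta=\sqrt{\det g_{ij}}$ and $V=\frac12\Theta^{1/2}\Delta\Theta^{-1/2}$.
Both $\log\Theta$ and $V$ are smooth with compact support, $\nabla^2k$ is
bounded, and
\begin{equation}\label{k}
|\nabla k|^2=2k,\qquad \Delta k=n+(\nabla k,\nabla\log\Theta).
\end{equation}
The semi-classical bridge is the probability measure
\[
d\mu^\la=Z_\la^{-1}\exp\left(-\frac1\la\int_0^1V(\gamma(t))\,dt\right)d\nu^\la .
\]
Its density lies between $e^{-2\|V\|_\infty/\la}$ and $e^{2\|V\|_\infty/\la}$.
Replacing $\nu^\la$ by $\mu^\la$ in (\ref{e2}) therefore keeps $H^{1,2}_0$
and multiplies each quotient by $1+O(1/\la)$, uniformly in $F$. The
constraints correspond to each other on dividing $G$ by the density.
\emph{We may therefore define $e_2^\la$ by means of $\mu^\la$.} We write
$\EE$ for expectation under $\mu^\la$, and $\En(F)=\EE\|D_0F\|_H^2$.

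\begin{lem}[Elworthy--Truman \cite{et}]\label{bridge}
Under $\mu^\la$, the process $\gamma(t)$, $0\le t<1$, is the diffusion with
generator $\frac1{2\la}\Delta+Y_t$, where
\[
Y_t=-\frac{\nabla k}{1-t}-\frac1{2\la}\nabla\log\Theta .
\]
\end{lem}

\begin{proof}
Let $q_s=(2\pi s)^{-n/2}\Theta^{-1/2}e^{-k/s}$. From (\ref{k}) we get
$\partial_sq_s=(\frac12\Delta-V)q_s$. Moreover $q_s$ has Gaussian decay, and
$q_s\,d{\rm vol}\to\delta_y$ as $s\to0$. So $q_s$ is the fundamental solution
of this equation with pole $y$. If $p$ is the heat kernel of $e^{s\Delta/2}$,
the Feynman--Kac formula says that $q_s(z)/p(s,z,y)$ is the mean of
$\exp(-\int_0^sV)$ along the Brownian bridge from $z$ to $y$ of duration $s$.
By the Markov property, the density of $\mu^\la$ on paths up to time $t<1$,
relative to the unpinned Brownian motion, is thus
\[
\frac{q_{(1-t)/\la}(\gamma(t))}{q_{1/\la}(x)}
\exp\left(-\frac1\la\int_0^tV(\gamma(s))\,ds\right).
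\]
Girsanov's theorem gives the drift $\la^{-1}\nabla\log q_{(1-t)/\la}=Y_t$.
\end{proof}

Consequently there is a standard Brownian motion $B$ in $T_xM$ such that
\begin{equation}\label{sde}
\circ\,d\gamma(t)=\la^{-1/2}\tau_t\circ dB(t)+Y_t(\gamma(t))\,dt .
\end{equation}
Together with the equation of parallel translation, this is a stochastic
differential equation for $(\gamma,\tau)$ on the frame bundle, with smooth
coefficients for $t<1$. Its solution is strong, so $B$ and $\gamma$ generate
the same completed filtration $(\F_t)$. In particular It\^o's representation
theorem applies to every $F\in L^2(\mu^\la)$.

Define symmetric maps of $T_xM$ by
\[
\hat A_t=\overline{\nabla^2k(\gamma)}_t
+\frac{1-t}{2\la}\,\overline{(\Ric+\nabla^2\log\Theta)(\gamma)}_t,
\qquad A^0_t=\overline{\nabla^2k(c)}_t .
\]
Let $A_t=\hat A_t$ if $\gamma(t)\in\D$, and $A_t={\rm Id}$ otherwise. By
Assumption~\ref{ass}(2) there are constants $\alpha,\beta$ such that, for all
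large $\la$ and all $t$,
\begin{equation}\label{ab}
\tfrac12<\alpha\le A_t\le\beta,\qquad \alpha\le A^0_t\le\beta .
\end{equation}
We consider only such $\la$. For any bounded family $A$ of maps, put
\[
(S_Ah)(t)=h'(t)+\frac{A_th(t)}{1-t},
\]
and write $S_0$ for $S_{A^0}$. By (\ref{hardy}), $S_A:H\to L^2$ is bounded.

\begin{pro}\label{ibp}
Let $F\in H^{1,2}_0$, and let $h$ be an adapted process with paths in $H$ and
$\EE\|h\|_H^2<\infty$. Then
\begin{equation}\label{IBP}
\EE\,(D_0F,h)_H=\sqrt\la\;\EE\left[F\int_0^1(S_Ah,dB)\right].
\end{equation}
\end{pro}

\begin{proof}
We first prove (\ref{IBP}) with $\hat A$ in place of $A$, for an arbitrary
cylindrical function $F=f(\gamma(t_1),\dots,\gamma(t_m))$. Put $t_0=0$. For
$0\le j<m$ and $t\in[t_j,t_{j+1}]$, the Markov property gives
\[
\EE[F\mid\F_t]=u_j\bigl(t,\gamma(t_1),\dots,\gamma(t_j),\gamma(t)\bigr),
\]
where $(\partial_t+\frac1{2\la}\Delta+Y_t)u_j=0$ in the last variable, and
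\begin{equation}\label{match}
u_{m-1}(t_m,\cdot)=f,\qquad
u_{j-1}(t_j,z_1,\dots,z_j)=u_j(t_j,z_1,\dots,z_j,z_j).
\end{equation}
The coefficients of this equation have bounded space derivatives of all
positive orders on $[0,t_m]\times\RR^n$. Hence the $u_j$ are smooth, with
bounded space derivatives. On $[t_j,t_{j+1}]$, evaluating along the path, set
\[
N_t=\tau_t^{-1}\nabla_{j+1}u_j,\qquad
N^i_t=\tau_{t_i}^{-1}\nabla_iu_j\quad(1\le i\le j).
\]
It\^o's formula gives $F=\EE F+\la^{-1/2}\int_0^{t_m}(N_t,dB)$.

Each $N^i$ is a martingale on $[t_j,t_{j+1}]$, because $\nabla_iu_j$ solves
the same equation as $u_j$. For $W=\nabla_{j+1}u_j$, Bochner's formula and
the symmetry of $\nabla Y_t$ give
\[
\Bigl(\partial_t+\frac1{2\la}\operatorname{tr}\nabla^2+\nabla_{Y_t}\Bigr)W
=\Bigl(\frac1{2\la}\Ric-\nabla Y_t\Bigr)W .
\]
So $N$ has drift $\hat A_tN_t/(1-t)$. Now consider
\[
X_t=\sum_{i\le j}(N^i_t,h(t_i))+(N_t,h(t)),\qquad t\in[t_j,t_{j+1}].
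\]
By (\ref{match}) and the chain rule, $X$ is continuous at each $t_j$, with
$X_0=0$ and $X_{t_m}=(D_0F,h)_H$. Its drift is $(N_t,(S_{\hat A}h)(t))$, and
its local martingale part is a martingale by the bounds on $u_j$. Therefore
\[
\EE\,(D_0F,h)_H=\EE\int_0^{t_m}(N_t,S_{\hat A}h)\,dt
=\sqrt\la\;\EE\left[F\int_0^1(S_{\hat A}h,dB)\right].
\]

The last stochastic integral is square integrable by (\ref{hardy}). Applied
to products of cylindrical functions, the identity shows in the usual way
that $D_0$ is closable. It extends by continuity to all $F\in H^{1,2}$.
Finally, $A$ and $\hat A$ coincide at all times on the event $P(\D)$, so the
two stochastic integrals agree a.s.\ on that event
\cite[Proposition IV.1.13]{ry}. Outside it, a function $F\in H^{1,2}_0$
vanishes.
\end{proof}

\section{Square root of the Hessian and convergence of the coefficient}

The first two lemmas are pathwise statements.

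\begin{lem}\label{inverse}
Let $A_t$ be measurable and symmetric, with $\frac12<\alpha\le A_t\le\beta$.
Then $S_A:H\to L^2$ is bijective and
\[
\|S_A^{-1}\varphi\|_H\le C_0\|\varphi\|,\qquad C_0=1+\frac{2\beta}{2\alpha-1}.
\]
If $A$ and $\varphi$ are progressively measurable processes, then
$S_A^{-1}\varphi$ is adapted.
\end{lem}

\begin{proof}
The linear equation $S_Ah=\varphi$, $h(0)=0$, has a unique solution on
$[0,1)$, which is adapted when the data are. With $w=h/(1-t)$,
\[
\frac d{dt}\frac{|h|^2}{1-t}=|w|^2-2(Aw,w)+2(w,\varphi)
\le-(2\alpha-1)|w|^2+2|w||\varphi| .
\]
Integrate over $[0,T]$, apply the Schwarz inequality and let $T\uparrow1$.
This gives $\|w\|\le2\|\varphi\|/(2\alpha-1)$. Hence $h'=\varphi-Aw$ has norm
at most $C_0\|\varphi\|$. So $h$ has a limit at $t=1$, and the limit is $0$
because $w\in L^2$.
\end{proof}

\begin{lem}\label{root}
For $h\in H$ we have $I(h)=\|S_0h\|^2$. In particular $e_0>0$, and
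$\|S_0^{-1}\varphi\|_H\le e_0^{-1/2}\|\varphi\|$ for all $\varphi\in L^2$.
\end{lem}

\begin{proof}
Differentiating $|\nabla k|^2=2k$ twice gives
\[
\nabla_{\nabla k}\nabla^2k+(\nabla^2k)^2+R(\cdot,\nabla k)\nabla k=\nabla^2k .
\]
Along $c$ we have $\nabla k=-(1-t)c'$. So $K_t=A^0_t/(1-t)$ solves the
Riccati equation $K'=K^2+R_t$, and
\[
|h'+Kh|^2=|h'|^2-(R_th,h)+(Kh,h)'.
\]
Integration proves the identity for $h\in C_c^\infty((0,1))$, and such $h$
are dense in $H$. The other assertions follow from Lemma~\ref{inverse} and
the definition of $e_0$.
\end{proof}

\begin{lem}\label{conv}
The following limits hold in $\mu^\la$-probability as $\la\to\infty$.

\noindent $(1)$ For each $T<1$, $(\gamma(t),\tau_t)\to(c(t),\tau^c_t)$
uniformly on $[0,T]$.

\noindent $(2)$ $\sup_td(\gamma(t),c(t))\to0$ and
$\sup_{t<1}\|A_t-A^0_t\|_{op}\to0$.
\end{lem}

\begin{proof}
(1) On $[0,T]$, the equation (\ref{sde}) on the frame bundle has coefficients
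that are smooth in time, space and the parameter $\la^{-1/2}$. When the
parameter is $0$, it is an ordinary differential equation with solution
$(c,\tau^c)$. Stop on leaving a compact neighborhood of this solution, and
apply Doob's and Gronwall's inequalities.

(2) By (\ref{k}) and It\^o's formula, $k(\gamma(t))$ has drift
$\frac n{2\la}-\frac{2k(\gamma(t))}{1-t}$. Hence
$k(\gamma(t))+\frac{n(1-t)}{2\la}$ is a non-negative supermartingale. The
maximal inequality, conditionally on $\F_T$, and part (1) give
\begin{align*}
\limsup_{\la\to\infty}\mu^\la\Bigl(\sup_{t\ge T}k(\gamma(t))\ge\delta\Bigr)
&\le\lim_{\la\to\infty}
\EE\left[1\wedge\frac{k(\gamma(T))+n/(2\la)}{\delta}\right]\\
&\le\frac{(1-T)^2k(x)}\delta .
\end{align*}
Let $0<\ep<1$. Since $\nabla^2k(y)={\rm Id}$, we can choose $\delta>0$ such
that $\{k<\delta\}\subset\D\cap B_\ep$ and $\|\nabla^2k-{\rm Id}\|_{op}<\ep$
on this set. Then choose $T$ with $(1-T)^2k(x)<\ep\delta$. With probability
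at least $1-\ep-o(1)$, both $\gamma$ and $c$ stay in $\{k<\delta\}$ during
$[T,1]$. In that case both suprema, taken over $t\ge T$, are at most
$2\ep+O(1/\la)$. On $[0,T]$, part (1) applies.
\end{proof}

\section{Proof of the main theorem}

We first show that a function of energy $O(\la)$ has little mass on an event
of small probability.

\begin{lem}\label{small}
Let $F\in H^{1,2}_0$ and $\EE F^2=1$. For every event $\Gamma$ and every $L>0$,
\[
L\,\EE[F^21_\Gamma]\le\frac{2C_0^2}\la\,\En(F)
+\log\bigl(1+e^L\mu^\la(\Gamma)\bigr).
\]
\end{lem}

\begin{proof}
Write $\Ent(Q)=\EE[Q\log Q]-\EE Q\log\EE Q$. Jensen's inequality gives
$\EE[F^2\Psi]\le\Ent(F^2)+\log\EE e^\Psi$ for bounded $\Psi$. Taking
$\Psi=L1_\Gamma$, we see that it is enough to prove
\begin{equation}\label{lsi}
\Ent(F^2)\le\frac{2C_0^2}\la\,\En(F),\qquad F\in H^{1,2}_0 .
\end{equation}
We follow \cite{chl}. By truncation and Fatou's lemma we may assume that $F$
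is bounded, so that $F^2\in H^{1,2}_0$. For $\delta>0$ put
$Q_t=\EE[F^2+\delta\mid\F_t]$. This martingale is bounded and at least
$\delta$, so $dQ_t=Q_t(\varphi,dB)$ with $\EE\|\varphi\|^2<\infty$. Let
\[
J=\EE\int_0^1Q_t|\varphi(t)|^2dt=\EE\bigl[Q_1\|\varphi\|^2\bigr].
\]
It\^o's formula gives $\Ent(Q_1)=J/2$, and the It\^o isometry gives
$J=\EE[F^2\int_0^1(\varphi,dB)]$. Apply (\ref{IBP}) to $F^2$ and
$h=S_A^{-1}\varphi$. By Lemma~\ref{inverse},
\[
\sqrt\la\,J=2\,\EE\bigl[F(D_0F,h)_H\bigr]
\le2C_0\,\EE\bigl[|F|\,\|\varphi\|\,\|D_0F\|_H\bigr]
\le2C_0\sqrt{J\,\En(F)} .
\]
Thus $J\le4C_0^2\En(F)/\la$, and (\ref{lsi}) follows as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
\emph{Upper bound.} Let $h\in H$ be non-random, non-zero and piecewise
linear, with corners $t_1<\dots<t_m$. With $v_i=h'(t_i-)-h'(t_i+)$, we have
$(h,l)_H=\sum_i(v_i,l(t_i))$ for all $l\in H$. Choose $f\in C_c^\infty(M^m)$
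with
\[
\nabla_if(c(t_1),\dots,c(t_m))=\tau^c_{t_i}v_i\qquad(1\le i\le m),
\]
and put $\Phi=f(\gamma(t_1),\dots,\gamma(t_m))$. By Lemma~\ref{conv}(1),
$D_0\Phi\to h$ in probability. Fix $d(x,y)<\rho<r$ and let
\[
\chi=\chi_{\rho,r},\qquad
F=\chi\cdot\left(\Phi-\frac{\EE[\chi^2\Phi]}{\EE[\chi^2]}\right).
\]
These are orthogonal functions in $H^{1,2}_0$. They and their derivatives are
bounded uniformly in $\la$. On $P(B_\rho)$ we have $\chi=1$, $D_0\chi=0$ and
$D_0F=D_0\Phi$ a.s., and $\mu^\la(P(B_\rho))\to1$ by Lemma~\ref{conv}(2).
Hence
\[
\EE\chi^2\to1,\qquad \En(\chi)\to0,\qquad \EE\|D_0F-h\|_H^2\to0 .
\]
By (\ref{IBP}) and the Schwarz inequality,
\[
\bigl(\EE\,(D_0F,h)_H\bigr)^2\le\la\,\EE[F^2]\;\EE\|S_Ah\|^2 .
\]
The left side tends to $\|h\|_H^4$. By (\ref{hardy}), (\ref{ab}) and
Lemmas~\ref{root} and \ref{conv}, $\EE\|S_Ah\|^2\to I(h)$. So
$\liminf\la\,\EE F^2\ge\|h\|_H^4/I(h)$.

For every $G$, the span of $\chi$ and $F$ contains a non-zero function
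orthogonal to $G$. Since $\chi\perp F$, the Rayleigh quotient of this
function is at most the sum of those of $\chi$ and $F$. Therefore
\[
\limsup_{\la\to\infty}\frac{e_2^\la}\la
\le\limsup_{\la\to\infty}\left(\frac{\En(\chi)}{\la\,\EE\chi^2}
+\frac{\En(F)}{\la\,\EE F^2}\right)\le\frac{I(h)}{\|h\|_H^2}.
\]
Piecewise linear paths are dense in $H$, so the infimum of the right side is
$e_0$.

\medskip\noindent
\emph{Lower bound.} Take $G=1$ in (\ref{e2}). We must bound $\En(F)$ from
below for $F\in H^{1,2}_0$ with $\EE F=0$ and $\EE F^2=1$, and we may assume
that $\En(F)\le\la e_0$. Write $F=\int_0^1(\varphi,dB)$, so that
$\EE\|\varphi\|^2=1$, and set
\[
h=S_0^{-1}\varphi,\qquad \psi(t)=(A_t-A^0_t)\frac{h(t)}{1-t}.
\]
By Lemmas~\ref{inverse} and \ref{root}, $h$ is adapted and
$\EE\|h\|_H^2\le1/e_0$. Since $S_Ah=\varphi+\psi$, the Schwarz inequality and
(\ref{IBP}) give
\begin{equation}\label{key}
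\sqrt{\frac{\En(F)}{\la e_0}}\ \ge\ \frac1{\sqrt\la}\,\EE\,(D_0F,h)_H
=1+\EE\left[F\int_0^1(\psi,dB)\right].
\end{equation}

Fix $\ep>0$ and split $\psi=\psi_1+\psi_2$, where $\psi_1(t)=\psi(t)$ if
$\|A_t-A^0_t\|_{op}\le\ep$, and $\psi_1(t)=0$ otherwise. Both parts are
progressively measurable. By (\ref{hardy}) and (\ref{ab}),
\[
\EE\|\psi_1\|^2\le\frac{4\ep^2}{e_0},\qquad
\EE\|\psi_2\|^2\le\frac{4\beta^2}{e_0}.
\]
Outside the event $\Gamma=\{\sup_{t<1}\|A_t-A^0_t\|_{op}>\ep\}$, the process
$\psi_2$ vanishes identically, so $\int_0^1(\psi_2,dB)=0$ a.s.\ there. Hence
\begin{equation}\label{error}
\left|\EE\left[F\int_0^1(\psi,dB)\right]\right|
\le\frac2{\sqrt{e_0}}\Bigl(\ep+\beta\sqrt{\EE[F^21_\Gamma]}\Bigr).
\end{equation}
The event $\Gamma$ does not depend on $F$, and $\mu^\la(\Gamma)\to0$ by
Lemma~\ref{conv}(2). By Lemma~\ref{small}, for every $L>0$,
\[
\EE[F^21_\Gamma]\le\frac{2C_0^2e_0+\log(1+e^L\mu^\la(\Gamma))}{L}.
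\]
Letting $\la\to\infty$ and then $L\to\infty$, we see that
$\EE[F^21_\Gamma]\to0$ uniformly over the functions $F$ under consideration.
For $\ep<\sqrt{e_0}/2$, (\ref{key}) and (\ref{error}) now yield
\[
\liminf_{\la\to\infty}\frac{e_2^\la}\la\ge\bigl(\sqrt{e_0}-2\ep\bigr)^2 .
\]
Letting $\ep\to0$ completes the proof.
\end{proof}

\end{document}
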